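# Transverse Spin Asymmetries for Large-$p_T$ Pion Production in Semi-Inclusive Deep Inelastic Scattering with Polarized Leptons and Electroweak Currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete leading-order twist-3 cross section for large-$p_T$ pion production off a transversely polarized nucleon, for either lepton helicity and for $\gamma$, $Z$ and $W$ exchange. It includes the pole and non-pole contributions of the quark-gluon, three-gluon and chiral-odd fragmentation correlators. The hard parts are obtained in closed form from collinear limits of on-shell amplitudes. Beyond the known single spin asymmetry, the formula gives the longitudinal-transverse double spin asymmetry and a parity-violating single spin asymmetry. It also shows that transversity does not decouple from charged-current scattering at twist 3.

## 1. Introduction

At large transverse momentum, single transverse spin asymmetries (SSAs) measure twist-3 parton correlations [1]. For semi-inclusive deep inelastic scattering (SIDIS), Eguchi, Koike and Tanaka [2] computed the derivative terms of the soft-gluon pole. The other pole contributions of the quark-gluon correlators followed in [3,4], and those of the three-gluon correlators in [5]. The fragmentation poles were shown to vanish [6], and the non-pole fragmentation term was derived in [7].

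Higher-order corrections are known for observables integrated over the pion's transverse momentum [8,9,10] or over the scattered lepton [11]. At large $p_T$, an $O(\alpha_s^2)$ term involving $g_T$ has been found [12].

The large-$p_T$ formulae of [2–5,7] assume photon exchange and an unpolarized lepton. In that case only the imaginary parts of the hard propagators multiply the nucleon correlators. A polarized lepton or a weak current brings in the real parts too. Such terms are known for other processes [13], and electroweak SIDIS has been treated at small $p_T$ [14]. To our knowledge, they have not been obtained for SIDIS at large $p_T$.

In this paper we remove both restrictions. The cross section has three terms:

$$
\begin{aligned}
&({\rm A})\quad \{G_F,\widetilde G_F,\tilde g\}\otimes D &&\text{quark-gluon final state},\\
&({\rm B})\quad \delta q\otimes\{\widehat E_F,\widehat E_G,\tilde e\} &&\text{twist-3 fragmentation},\\
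&({\rm C})\quad \{\Omega,\Omega_\partial,G_F,\widetilde G_F\}\otimes D &&\text{quark-antiquark final state}.
\end{aligned}\tag{1}
$$

They are given in (17), (19) and (20), which are our main result. We work at order $\alpha_s$ with massless quarks and, like the papers above, assume collinear factorization.

We combine the light-cone gauge collinear expansion [15] with helicity amplitudes. Ratcliffe applied helicity methods to the soft-gluon pole [16], and subleading collinear limits of amplitudes have been studied for other purposes [17].

Section 2 defines the correlators. Section 3 derives the cross section, discusses the asymmetries and compares with earlier results. Section 4 is a summary. The Appendix evaluates the amplitudes.

## 2. Twist-3 correlation functions

The nucleon has momentum $p$, mass $M$ and transverse spin $S$. We take $n^2=S\cdot n=0$, $p\cdot n=1$ and $\tilde S^\alpha=\epsilon^{\alpha pnS}$, with $\epsilon_{0123}=1$. For any field, let $\varphi[y]=\int\frac{d\mu}{2\pi}e^{i\mu y}\varphi(\mu n)$. Gauge links are implicit, and $u+v=1$ throughout.

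In the conventions of [2],

$$
\langle\bar\psi_j(0)\,gF^{\alpha n}[x_2-x_1]\,\psi_i[x_1]\rangle
=\frac M4\Big(\not p\,\tilde S^\alpha G_F(x_1,x_2)+i\gamma_5\!\not p\,S^\alpha\widetilde G_F(x_1,x_2)\Big)_{ij}.\tag{2}
$$

Both functions are real, with $G_F$ symmetric and $\widetilde G_F$ antisymmetric. Replacing $gF^{\alpha n}$ by $D_\perp^\alpha=\partial_\perp^\alpha-igA_\perp^\alpha$ defines $G_D$ and $\widetilde G_D$. We use the following results of [2], where $\Delta q$ is the helicity distribution:

$$
G_D={\rm P}\frac{G_F}{x_1-x_2},\qquad
\widetilde G_D=\delta(x_1-x_2)\,\tilde g(x_1)+{\rm P}\frac{\widetilde G_F}{x_1-x_2},\tag{3}
$$

$$
x\tilde g'-\tilde g=2x\Delta q+{\rm P}\!\int dx'\left[\frac{G_F(x,x')}{x-x'}+\frac{(3x-x')\widetilde G_F(x,x')}{(x-x')^2}\right].\tag{4}
$$

We choose the gauge $n\cdot A=0$ with $A_\perp(+\infty n)=0$, so that $A^\alpha[y]=-iF^{\alpha n}[y]/(y-i0)$. The coefficients of $\frac12(1+\lambda\gamma_5)\!\not p$ in $\langle\bar\psi\, gA^\alpha\psi\rangle$ and $\langle\bar\psi\, i\partial_\perp^\alpha\psi\rangle$ are then

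$$
\Phi^\alpha_\lambda=\frac M4\,\frac{-i\tilde S^\alpha G_F+\lambda S^\alpha\widetilde G_F}{x_2-x_1-i0},\qquad
\Phi^\alpha_{\partial\lambda}=-\frac M4\Big(\lambda S^\alpha\tilde g(x)+\pi\tilde S^\alpha G_F(x,x)\Big).\tag{5}
$$

The second follows from (3) and $i\partial=iD-gA$ (see also [18]). The gluonic correlators, with transverse indices, are

$$
\Omega^{\gamma}_{\partial,\alpha\beta}=\langle{\rm Tr}\,F_{\beta n}(0)\,i\partial_\perp^\gamma F_{\alpha n}[x]\rangle,\qquad
\Omega_{\gamma\alpha\beta}=g\langle{\rm Tr}\,F_{\gamma n}(0)F_{\alpha n}[ux]F_{\beta n}[vx]\rangle .\tag{6}
$$

As usual, we assume that the correlators are continuous, and differentiable where a gluon is soft. Transversity enters through $\frac12\gamma_5\!\not S\!\not p\,\delta q(x)$.

For a pion of momentum $P_h$, take $w^2=0$, $P_h\cdot w=1$ and $\varphi[y]=\int\frac{d\mu}{2\pi}e^{-i\mu y}\varphi(\mu w)$. Write $\langle\!\langle O|O'\rangle\!\rangle=N_c^{-1}\sum_X\langle0|O|\pi X\rangle\langle\pi X|O'|0\rangle$. In the gauge $w\cdot A=0$,

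$$
\begin{aligned}
\langle\!\langle\psi_i(0)\,|\,\bar\psi_j[u/z]\,gF^{\alpha w}[v/z]\rangle\!\rangle&=\tfrac{M}{2z}\Gamma^\alpha_{ij}\,\widehat E_F(u,z),\\
\langle\!\langle gF_c^{\alpha w}(0)\,|\,\bar\psi_j[u/z]\,T^c\psi_i[v/z]\rangle\!\rangle&=\tfrac{M}{2z}\Gamma^\alpha_{ij}\,\widehat E_G(u,z),\\
\langle\!\langle\psi_i(0)\,|\,\partial_\perp^\alpha\bar\psi_j[1/z]\rangle\!\rangle&=\tfrac{M}{2z}\Gamma^\alpha_{ij}\,\tilde e(z),
\end{aligned}\tag{7}
$$

where $\Gamma^\alpha=\gamma_5\!\not\!P_h\gamma_\nu\epsilon^{\nu\alpha wP_h}=i\gamma_\perp^\alpha\!\not\!P_h$. The function $\tilde e$ is imaginary [7]. The other two are complex, have support in $0<u<1$, and give no pole contributions [6,19].

## 3. Spin asymmetries at large $p_T$

### 3.1 Kinematics

We consider $e(k)+p\to e\text{ or }\nu\,(k')+\pi+X$, with electron helicity $h=\pm$. We use the hadron frame of [2], in which $q=k-k'=(0,0,0,-Q)$ and $p$ points along $+z$. The pion has transverse momentum $z_fq_T$ along $+x$, where $z_f=p\cdot P_h/p\cdot q$. Further,

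$$
k=\tfrac Q2(\cosh\psi,\sinh\psi\cos\phi,\sinh\psi\sin\phi,-1),\qquad S=(0,\cos\Phi_S,\sin\Phi_S,0),
$$

with $\cosh\psi=2x_BS_{ep}/Q^2-1$. We put $\hat x=x_B/x$, $\hat z=z_f/z$, $\kappa=q_T/Q$ and $n\propto q+x_Bp$.

Let $c_\lambda$ be the coupling to a quark of flavor $f$ and chirality $\lambda$, in units of photon exchange. For neutral currents,

$$
c_\lambda=e_f-\frac{g^e_h\,g^f_\lambda\,Q^2}{s_W^2c_W^2(Q^2+M_Z^2)},\qquad g^f_-=T_3^f-e_fs_W^2,\quad g^f_+=-e_fs_W^2 .
$$

For charged currents, $h=-$, $c_+=0$ and $c_-=|V_{ff'}|Q^2/[2s_W^2(Q^2+M_W^2)]$.

After the flux and phase space are inserted, the part of the cross section linear in $S$ is

$$
\frac{d^5\sigma}{dx_BdQ^2dz_fdq_T^2d\phi}=\frac{\alpha_{em}^2\alpha_s}{\pi x_B^2S_{ep}^2}\int\frac{dx}{x}\frac{dz}{z}\,\big(\Sigma^{\rm A}+\Sigma^{\rm B}+\Sigma^{\rm C}\big).\tag{8}
$$

Each $\Sigma$ contains the correlators, the squared amplitude divided by $8e^4g^2$, and the mass-shell condition for the unobserved parton of momentum $k_X$:

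$$
\Delta=\hat zQ^2\delta(k_X^2)=\delta\Big(\kappa^2-\frac{(1-\hat x)(1-\hat z)}{\hat x\hat z}\Big).
$$

Momentum derivatives of $\Delta$ act only on $\delta(k_X^2)$.

For a physical null momentum $j$, define $z_j=p\cdot j/p\cdot q$ and $\omega_j=(j^x+ij^y)/(z_jQ)$. The spinor products are

$$
\langle ij\rangle=Q\sqrt{z_iz_j}\,(\omega_i^*-\omega_j^*),\qquad
\langle pj\rangle=Q\sqrt{z_j/x_B},\qquad [ij]=\langle ji\rangle^*.\tag{9}
$$

Amplitudes are written with all legs outgoing, and an incoming leg has the sign of its square spinor reversed. The lepton legs are $(l,m)=(-k,k')$ for $h=+$ and $(k',-k)$ for $h=-$. The symbols $z_{l,m}$ and $\omega_{l,m}$ refer to the physical momenta. We write $s_{ij\ldots}=(i+j+\dots)^2$ and $s=s_{lm}=-Q^2$.

### 3.2 Collinear amplitudes

In light-cone gauge, the twist-3 part of a tree-level cross section has two pieces [15]:

1. The squared on-shell one-parton amplitude, expanded to first order in the parton's transverse momentum.
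2. The interference of that amplitude with an amplitude for two exactly collinear partons. Diagrams in which the two partons merge into one line enter only through the instantaneous part of that line's propagator.

The two-parton amplitude can be read off from an ordinary on-shell amplitude. Let $K$ be the total collinear momentum, and give the two legs the spinors

$$
\sqrt u\,(|K\rangle-\varepsilon v|n\rangle),\qquad \sqrt v\,(|K\rangle+\varepsilon u|n\rangle),\tag{10}
$$

and likewise for the square spinors, with $\bar\varepsilon$. Their momenta add to $K+\varepsilon\bar\varepsilon uv\,n$.

Diagrams without a merged line are regular at $\varepsilon=\bar\varepsilon=0$, and so are the instantaneous terms. What remains is the Born amplitude, times a splitting vertex linear in $\varepsilon,\bar\varepsilon$, times a propagator proportional to $1/\varepsilon\bar\varepsilon$. The Born factor changes only at order $\varepsilon\bar\varepsilon$, so this remainder has no constant term.

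Hence the two-parton amplitude is the term of order $\varepsilon^0\bar\varepsilon^0$ of the on-shell amplitude. We remove the factors $\sqrt u,\sqrt v$ from fermion wave functions.

We extract a factor $\sqrt2g$ per gluon and use the polarization vectors

$$
e^{+\mu}=\frac{\langle n|\gamma^\mu|K]}{2\langle nK\rangle},\qquad e^{-\mu}=\frac{[n|\gamma^\mu|K\rangle}{2[Kn]} .
$$

A transverse index is restored by $X^\alpha=-2(e^{-\alpha}X^++e^{+\alpha}X^-)$, where $X^\pm=e^\pm\cdot X$. Define

$$
\eta_j=\frac{\langle jn\rangle}{\langle jK\rangle\langle Kn\rangle},\qquad
\bar\eta_j=-\frac{[jn]}{[jK][Kn]},\qquad \eta_{ij}=\eta_i-\eta_j,\qquad\bar\eta_{ij}=\bar\eta_i-\bar\eta_j .
$$

The Born amplitudes for a quark $a^+$, a gluon $b^\pm$ and an antiquark $d^-$ are

$$
B^+(a,b,d)=\frac{\langle dl\rangle^2}{\langle ab\rangle\langle bd\rangle\langle lm\rangle},\qquad
B^-(a,b,d)=-\frac{[am]^2}{[ab][bd][lm]}.\tag{11}
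$$

Three kinds of two-parton amplitude are needed. They are derived in the Appendix.

**Quark and gluon.** The antiquark leg has momentum $uK$ and the extra gluon has $vK$. After the color sum with the conjugate Born amplitude, the result is $B^\tau(a,b,K)\,gA\cdot R_\tau$, where

$$
\begin{aligned}
R^+_+&=C_F\Big(\frac uv\eta_b+2\eta_l\Big)-\frac{\eta_{ab}}{2N_cv},\\
R^+_-&=C_F\Big\{\frac{1+v}{v}\eta_b+\frac{\eta_{ab}s_{aK}}{u}\Big[\frac{(1+v\rho)^2}{t}-\frac{v(1+\rho)^2}{s}\Big]\Big\}-\frac{\eta_{ab}s_{ab}(1+v\rho)^2}{2N_c\,uvt},\\
R^-_+&=C_F\Big(\frac{\bar\eta_b}{v}+\frac{\bar\eta_{ab}s_{aK}}{t}\Big)-\frac{\bar\eta_{ab}s_{ab}}{2N_c\,vt},\\
R^-_-&=C_F\frac{\bar\eta_b}{v}-\frac{\bar\eta_{ab}}{2N_c\,uv}.
\end{aligned}\tag{12}
$$

The upper index is the helicity of the extra gluon. Here $t=vs+us_{ab}$ and $\rho=\langle bK\rangle[Km]/(\langle ba\rangle[am])$.

**Two gluons.** For the color order $(a,uK,vK,d)$, with $B^\pm=B^\pm(a,K,d)$,

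$$
\begin{aligned}
{\cal A}^{++}&=B^+\Big(\frac{\eta_a}{u}-\frac{\eta_d}{v}\Big),&
{\cal A}^{+-}&=\frac{\eta_aB^-}{u}-\frac{\bar\eta_dB^+}{v}+(v-u)B_0+C,\\
{\cal A}^{--}&=B^-\Big(\frac{\bar\eta_a}{u}-\frac{\bar\eta_d}{v}\Big),&
{\cal A}^{-+}&=\frac{\bar\eta_aB^+}{u}-\frac{\eta_dB^-}{v}+(v-u)B_0,
\end{aligned}\tag{13}
$$

$$
B_0=\eta_dB^-+\bar\eta_aB^+,\qquad
C=\frac1s\left[\frac{[am]\langle ld\rangle}{s_{aK}}+\frac{[Km]\langle lK\rangle}{\langle aK\rangle[dK]}+\frac{[am]\langle ld\rangle}{s_{dK}}\right].\tag{14}
$$

**Quark and antiquark.** Let the boson couple to the line $[1|\cdots|2\rangle$, which exchanges a gluon with the current $\langle3|\gamma^\mu|4]$. The amplitude is $2g^2\,T^e\otimes T^e$ times

$$
F(1,2;3,4)=\frac1{s\,s_{34}}\left[\frac{[1m]\langle l|2+3|4]\langle32\rangle}{s_{234}}-\frac{[14]\langle3|1+4|m]\langle l2\rangle}{s_{134}}\right].\tag{15}
$$

Collinear legs are substituted directly, with momenta $uK,vK$ and wave functions $|K\rangle$ or $|K]$. The one exception is the pair $(3,4)$, for which the constant term is $2B_0$.

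### 3.3 Twist-3 polarized cross section

For (A) and (C) we have $K=-xp$, so $s_{jK}<0$ for every final parton $j$. The Feynman prescription therefore reads $u-i0$, $v-i0$ and $t+i0$ in denominators. These are the soft and hard poles. We keep their principal values as well as their residues.

Put ${\sf S}=2S\cdot e^-$. Since $\tilde S\cdot e^\pm=\pm iS\cdot e^\pm$, Eq. (5) gives, for any $X^\alpha$,

$$
\Phi_\lambda\cdot X=\frac M4\,\frac{{\sf S}(G_F-\lambda\widetilde G_F)X^+-{\sf S}^*(G_F+\lambda\widetilde G_F)X^-}{x_2-x_1-i0}.\tag{16}
$$

**Term (A).** Take $X=R_\tau$, integrate over $x_1=ux$ and add the complex conjugate. Including the transverse-momentum term, a right-handed quark gives

$$
\boxed{\begin{aligned}
\Sigma^{\rm A}_+=c_+^2D(z)\sum_{\tau=\pm}\Big\{&C_F\,\Phi^\alpha_{\partial+}\,\partial_\alpha\big(|B^\tau|^2\Delta\big)\\
&+\frac M2|B^\tau|^2\Delta\;{\rm Re}\!\int\frac{du}{v}\Big[{\sf S}(G_F-\widetilde G_F)R^+_\tau-{\sf S}^*(G_F+\widetilde G_F)R^-_\tau\Big]\Big\}.
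\end{aligned}}\tag{17}
$$

The correlators have arguments $(ux,x)$, and $u$ runs over their whole support. The derivative $\partial_\alpha$ acts on the transverse momentum of the incoming parton, whose spinors shift along those of $n$. The unobserved parton takes the recoil. Sums over flavors and over the fragmenting parton are implied.

The left-handed term follows by reflection in the hadron plane:

$$
\Sigma_-=\Sigma_+\big|_{\,l\leftrightarrow m,\ \ c_+\leftrightarrow c_-,\ \ \phi\to-\phi,\ \ \Phi_S\to\pi-\Phi_S},\qquad \Sigma=\Sigma_++\Sigma_- .\tag{18}
$$

In (A) and (B), antiquarks are added by charge-conjugating the fields and replacing $c_\lambda\to-c_{-\lambda}$.

**Term (B).** Now $K=P_h/z$, $a=-xp$, $n\to w$, and $b$ is the unobserved parton. The two chiral-odd matrices are

$$
\Gamma^\alpha=2iz\big(e^{+\alpha}|K\rangle\langle K|-e^{-\alpha}|K][K|\big),\qquad
\gamma_5\!\not S\!\not p=e^{-i\Phi_S}|p\rangle\langle p|+e^{i\Phi_S}|p][p| .
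$$

The first term of $\Gamma^\alpha$ selects a left-handed incoming quark in the amplitude and a right-handed one in its conjugate. A left-handed line is the chain of Section 3.2 read backwards, with a factor $-1$ per gluon. The product of the two Born amplitudes, multiplied by $e^{i\Phi_S}/2$, is

$$
Y_+=\frac{x\,e^{i\Phi_S}\langle K|l|p]^2}{2s\,s_{ab}s_{bK}},\qquad Y_-=Y_+|_{l\to m}.
$$

The extra gluon multiplies $Y_\tau$ by $-R^+_\tau$. Its field is $A^\alpha=izF^{\alpha w}/v$, and the measure is $du/z$.

For $\widehat E_G$, the incoming quark line ends in the fragmenting pair. Put $t'=us+vs_{ab}$. The amplitudes with the boson on the other line and on the incoming line are, respectively,

$$
F(b,vK;uK,a)=\frac{[ba]\langle Kl\rangle^2}{u\,s_{aK}t'\langle lm\rangle},\qquad
-F(a,uK;vK,b)=\frac{[ba]\langle Kl\rangle^2}{v\,s_{bK}t\,\langle lm\rangle}.
$$

Color and Fermi statistics give a factor $+1/(2N_c)$, and the gluon in the conjugate amplitude has $A^\alpha=-izF^{\alpha w}$. The common spinor factor, times the conjugate Born amplitude and $e^{i\Phi_S}/2$, is

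$$
U=\frac{e^{i\Phi_S}[bp]\langle Kl\rangle^2\langle bm\rangle^2}{2\langle lm\rangle^2\langle pK\rangle\langle Kb\rangle}.
$$

The second term of $\Gamma^\alpha$ has the opposite sign, and its hard part follows by complex conjugation, which reverses all helicities. Altogether,

$$
\boxed{\begin{aligned}
\Sigma^{\rm B}&=M\,\delta q(x)\Big\{-2C_Fc_+c_-\,{\rm Im}\,\tilde e\;\,{\rm Im}\Big[e^+\!\cdot\frac{\partial}{\partial K}\big((Y_++Y_-)\Delta\big)\Big]+\Delta\,{\rm Re}\!\int_0^1\!du\,(Z-Z')\Big\},\\
Z&=\frac{2c_+c_-\widehat E_F}{v}\sum_\tau R^+_\tau Y_\tau+\frac{\widehat E_G\,U}{N_c}\Big(\frac{c_+^2}{u\,s_{aK}t'}+\frac{c_+c_-}{v\,s_{bK}t}\Big).
\end{aligned}}\tag{19}
$$

Here $Z'$ is $Z$ with $l\leftrightarrow m$, $c_+\leftrightarrow c_-$ and $\widehat E_{F,G}\to\widehat E^*_{F,G}$. The derivative shifts $|K\rangle$ along $|w\rangle/\langle wK\rangle$ at fixed $|K]$, $a$, $l$ and $m$. Both $t$ and $t'$ are negative, so there is no hard pole.

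**Term (C).** For a final pair $(a^+,d^-)$, the amplitudes initiated by $g$, $gg$ and $q\bar q$ are

$$
c_+\,gA_\alpha B^\alpha,\qquad c_+\,g^2A_\alpha A_\beta\,{\cal A}^{\alpha\beta},\qquad
-\frac{2g^2}{x}\,T^c\,(\bar\psi T^c\psi)_{f\lambda}\,{\cal F}_{f\lambda}.
$$

The initial pair has flavor $f$ and chirality $\lambda$, and its quark carries the fraction $u$. The factor $-1/x$ converts $|K\rangle[K|$ into $|p\rangle[p|$. The four-quark diagrams give

$$
{\cal F}_{f\lambda}=2c_+B_0+c^f_\lambda F_\lambda+\delta_{\lambda+}\frac{c_+}{N_c}\Big[\delta_{ff_d}F(a,uK;d,vK)+\delta_{ff_a}F(vK,d;uK,a)\Big],
$$

with $F_+=F(vK,uK;d,a)$ and $F_-=-F(uK,vK;d,a)$. The coupling $c^f_\lambda$ is that of the initial pair, and it is zero for charged currents. The factor $1/N_c$ combines the Fermi sign with $2T^eT^cT^e=-T^c/N_c$.

Multiply by the conjugate one-gluon amplitude and by $x/2g^2$, and use (6) and (16). This gives

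$$
\boxed{\begin{aligned}
\Sigma^{\rm C}_+=D(z)\Big\{&\frac{c_+^2}{2x}\,\Omega^\gamma_{\partial,\alpha\beta}\,\partial_\gamma\big(B^\alpha B^{\beta*}\Delta\big)
+\frac{c_+^2\Delta}{x}\,{\rm Im}\!\int\frac{du}{uv}\,\Omega_{\gamma\alpha\beta}\,{\cal A}^{\alpha\beta}B^{\gamma*}\\
&+\frac{Mc_+\Delta}{4}\sum_{f,\lambda}{\rm Re}\!\int du\,{\cal F}_{f\lambda}\Big[{\sf S}(G^f_F-\lambda\widetilde G^f_F)(B^-)^*-{\sf S}^*(G^f_F+\lambda\widetilde G^f_F)(B^+)^*\Big]\Big\}.
\end{aligned}}\tag{20}
$$

The quark correlators have arguments $(ux,-vx)$, and $f$ runs over quark flavors. Either $a$ or $d$ fragments, and $\Sigma_-^{\rm C}$ follows from (18).

No other term occurs at this order. The nucleon can supply only the interferences $qg$–$q$, $q\bar q$–$g$ and $gg$–$g$, with their charge conjugates. Its only twist-2 distribution linear in $S$ is $\delta q$, which needs one of the chiral-odd functions (7).

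### 3.4 Azimuthal asymmetries

**Explicit form of (A).** We write out the quark fragmentation channel. Define

$$
\theta=\frac{u-\hat x+i0}{1-\hat x},\qquad \theta_0=-\frac{\hat x}{1-\hat x},\qquad
H(\theta)=\hat x^2\hat z^2z_m^2(\kappa-\omega_m^*)^2(\theta\kappa-\omega_m)^2 .
$$

Equation (9) gives ${\sf S}\eta_j=\hat x\,e^{i\Phi_S}\omega_j^*/Q$, $\eta_b=-\hat z\eta_{ab}$, $t=\theta s_{ab}$ and

$$
\big\{|B^+|^2,\ |B^-|^2(1+v\rho)^2\big\}=\frac{\{z_l^2,\ H(\theta)\}}{Q^2(1-\hat x)(1-\hat z)}.
$$

We use $\partial_\alpha\Delta=(b_\alpha/p\cdot b)\,\partial_x\Delta$ and integrate by parts. With ${\cal G}(x)=\tilde g(x)-i\pi G_F(x,x)$, the result is

$$
\begin{aligned}
\Sigma_+^{\rm A}=\frac{c_+^2M\hat x\kappa\,D\,\Delta}{2Q^3(1-\hat x)(1-\hat z)^2}\,{\rm Re}\Big\{
&C_Fe^{i\Phi_S}\,\hat z\,\big(z_l^2+H(1)\big)\Big(x{\cal G}'-\frac{2-\hat x}{1-\hat x}{\cal G}\Big)\\
&+2C_Fe^{i\Phi_S}z_l^2\Big(\hat z+\frac{(1-\hat z)\omega_l^*}{\kappa}\Big){\cal G}\\
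&+\int\frac{du}{v^2}\Big[e^{-i\Phi_S}(G_F+\widetilde G_F)W^--e^{i\Phi_S}(G_F-\widetilde G_F)W^+\Big]\Big\},
\end{aligned}\tag{21}
$$

where

$$
\begin{aligned}
W^-&=\frac{z_l^2}{\theta}\Big(C_F\hat z+\frac1{2N_c}\Big)+H(1)\Big(C_F\hat z+\frac1{2N_cu}\Big),\\
W^+&=z_l^2\Big[C_F\Big(\hat zu-\frac{2v(1-\hat z)\omega_l^*}{\kappa}\Big)+\frac1{2N_c}\Big]+\frac{H(\theta)}{2N_cu\theta}\\
&\quad+C_F\hat z\Big[(1+v)H(1)+\frac vu\Big(\frac{H(\theta)}{(1-\hat x)\theta}+\frac{vH(\theta_0)}{\hat x}\Big)\Big].
\end{aligned}
$$

The residues and $G_F(x,x)$ produce the five known harmonics $\sin(\Phi_S+j\phi)$, $|j|\le2$. The principal values and $\tilde g$ produce the harmonics $\cos(\Phi_S+j\phi)$.

For photon exchange, (18) makes the cosines odd in $h$, so they form the double spin asymmetry $A_{LT}$. With $Z$ or $W$ exchange they survive the average over $h$. They then give a parity-violating SSA that needs no absorptive phase and is of the same order in $\alpha_s$ and $M/Q$ as the usual one.

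**Transversity in charged currents.** Charged currents are usually said to exclude transversity, because only one chirality couples [20]. The terms of (19) proportional to $c_+c_-$ do vanish. One term of $Z'$ remains, however, and (9) turns it into

$$
\begin{aligned}
\Sigma^{\rm B}_{W}=-\frac{c_-^2M\hat x^2\,\delta q(x)\,\Delta}{8N_c\,\hat z\,q_TQ^2}\,{\rm Re}\Big\{&e^{i\Phi_S}\Big[\sinh\psi\,\big((1-\hat z)e^{-i\phi}-\hat z\kappa^2e^{i\phi}\big)-\kappa\big(1+(1-2\hat z)\cosh\psi\big)\Big]^2\\
&\times\int_0^1\frac{du\;\widehat E_G^*(u,z)}{u\,[\hat xu+(1-\hat z)v]}\Big\}.
\end{aligned}\tag{22}
$$

In this term a right-handed quark passes from the nucleon to the fragmenting pair, exchanging only a gluon on the way. Both chirality flips lie between the same two $W$ vertices on the fermion loop, so each $W$ meets a left-handed quark. No quark mass is needed. The size of the effect is set by $\widehat E_G$, which also enters the evolution of the Collins moment [9].

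**Flavor dependence of the photon-exchange SSA.** In (20), the denominator $t=vs+us_{ad}$ vanishes at $u=\hat x$. At this point, for fragmenting $a$, the averages over $\phi$ at fixed $\Phi_S$ are

$$
{\sf S}\,tF_+(B^-)^*\to\frac{\hat z z_l^2}{q_T}e^{i\Phi_S},\qquad
{\sf S}^*tF_+(B^+)^*\to-\frac{1-\hat x}{\hat x}\,\frac{\hat z z_l^2}{q_T}e^{-i\Phi_S}.
$$

The residue of $F(a,uK;d,vK)$ is $1/(1-\hat z)$ times that of $F_+$. The opposite final chirality follows from $a\leftrightarrow d$ with a minus sign. Adding the pole $\theta=0$ of (21), the hard poles with a fragmenting quark or antiquark give

$$
\begin{aligned}
\Sigma^{\rm HP}=-\frac{\pi M(1+\cosh^2\psi)\sin\Phi_S\,\Delta}{4\hat z\,q_TQ^2}\sum_{f=q,\bar q}\Big\{
&e_f^2D_f\Big(C_F\hat z+\frac1{2N_c}\Big)\frac{\big[(1+\hat x\hat z^2)G^f_F+(1-\hat x\hat z^2)\widetilde G^f_F\big](x_B,x)}{(1-\hat x)(1-\hat z)}\\
&+{\cal D}_f\,\big[(1-2\hat x)G^f_F+\widetilde G^f_F\big](x_B,x_B-x)\Big\},
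\end{aligned}\tag{23}
$$

$$
{\cal D}_f=\frac{e_f^2}{2N_c}\Big(\frac{\hat z^2D_f}{1-\hat z}-\frac{(1-\hat z)^2D_{\bar f}}{\hat z}\Big)+\frac{\hat z^2+(1-\hat z)^2}{2}\,e_f\sum_{f'=q}e_{f'}\big(D_{f'}-D_{\bar f'}\big).
$$

The annihilation diagram behind the last term is known for equal flavors [4,8], and flavor-changing channels are included in [11] for single-inclusive scattering. The SIDIS formulae of [4,8], however, are proportional to $e_f^2$ and lack the terms with different flavors. By isospin and charge conjugation, the sum over $f'$ equals $\pm(D_u^{\pi^+}-D_{\bar u}^{\pi^+})$ for $\pi^\pm$ and vanishes for $\pi^0$.

### 3.5 Checks

**Independence of the light-cone vectors.** This check tests the new non-pole terms. A change of $n$ shifts all $\eta_j$ by a common $\delta\eta\propto1/x$, and shifts $e^+$ by $-\delta\eta\,K$. After integration by parts, (17) changes by $\frac M2c_+^2DC_F\sum_\tau|B^\tau|^2\Delta$ times

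$$
{\rm Re}\Big\{{\sf S}\,\delta\eta\Big[{\cal G}-x{\cal G}'+\int du\Big(\frac{(1+v)(G_F-\widetilde G_F)}{(v-i0)^2}-\frac{G_F+\widetilde G_F}{(v+i0)^2}\Big)\Big]\Big\}.
$$

The imaginary part of the square bracket vanishes identically, and its real part is $-2x\Delta q$ by (4). The new vector has $S\cdot n=2x\,{\rm Re}({\sf S}\,\delta\eta)$. The twist-2 density $\frac12M(S\cdot n)\Delta q$ therefore cancels the change exactly.

In the same way, (19) is independent of $w$ provided

$$
\frac{d}{dz}\big(z\,{\rm Im}\,\tilde e\big)=2\int_0^1du\,\frac{1+v}{v^2}\,{\rm Im}\,\widehat E_F .
$$

This identity follows from the equation-of-motion and Lorentz-invariance relations of [19].

**Soft poles.** In the residue of (21) at $v=0$, the $C_F$ terms cancel against $G_F(x,x)$ in ${\cal G}$. With $G=G_F(x,x)$, what remains is

$$
-\frac{\pi Mc_+^2D\Delta}{4N_c}\,{\rm Im}\Big\{{\sf S}\eta_{ab}\Big[\big(|B^+|^2+|B^-|^2\big)\Big(xG'-\frac{G}{1-\hat x}\Big)-2(1+\rho)|B^-|^2G\Big]\Big\}.\tag{24}
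$$

The derivative term agrees with [2] in sign and normalization, and the whole expression agrees with the master formula of [4]. The soft-fermion poles of (17) and (20) cancel for quark fragmentation, as found in [3].

**Hard poles.** Contracting the hadronic tensor with $-g_{\mu\nu}$ amounts to averaging over $\phi$ and then setting $z_l^2,z_m^2\to1$ and $z_lz_m\to-1$. Equations (23) and (24) then reproduce the four-dimensional coefficients in Eqs. (30)–(35) of [8], with one exception. The annihilation coefficient of $\widetilde G_F$ appears in the arXiv version of Eq. (35) as $2\hat z-1$, where we find $\hat z^2+(1-\hat z)^2$.

Charge conjugation decides between the two. The produced pair forms a loop with three vector vertices and a symmetric color factor, so the term is odd under $a\leftrightarrow d$. The factor $\tilde S\cdot a$ is already odd. Its coefficient must therefore be symmetric under $\hat z\leftrightarrow1-\hat z$, as in (23).

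**Fragmentation.** For $w\propto p$ and $\kappa\to0$ at fixed $\hat z$,

$$
\sum_\tau R^+_\tau\to\frac{\eta_b}{u}\Big[C_F(v\hat z-1)-\frac{N_c}{2}\,\frac{(1+u^2)\hat z-1-u}{v(1-u\hat z)}\Big].
$$

The $\widehat E_G$ term has relative weight proportional to $(1-\hat z)^2/[v(1-u\hat z)]$. These are the kernels of the collinear divergence in Eq. (29) of [9].

We have not compared (19) with [7], or the three-gluon term with [5], coefficient by coefficient at finite $q_T$.

## 4. Summary

Equations (17)–(20) give the full $O(\alpha_s)$ twist-3 cross section for large-$p_T$ SIDIS off a transversely polarized nucleon, for any lepton helicity and electroweak current. They extend the known pole contributions to the complete complex hard parts, and so determine $A_{LT}$ and the parity-violating SSA.

Two further results follow. Transversity contributes to charged-current scattering through (22). The photon-exchange SSA for charged pions contains the flavor non-diagonal term in (23). Next-to-leading-order corrections and numerical estimates are not addressed here.

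## Appendix: Evaluation of the collinear amplitudes

A chain $[a|\cdots|d\rangle$ carries $-\!\not e$ for each gluon, $\not k/k^2$ for each propagator directed towards $a$, and $(|l\rangle[m|+|m]\langle l|)/s$ for the lepton current. One gluon gives (11). Replacing $\not e$ by $(|3\rangle[4|+|4]\langle3|)/s_{34}$ gives (15).

For two gluons in the order $(a,1,2,d)$, the known amplitudes [21] read in these conventions

$$
A^{++}=\frac{\langle dl\rangle^2}{\langle a1\rangle\langle12\rangle\langle2d\rangle\langle lm\rangle},\qquad
A^{--}=\frac{[am]^2}{[a1][12][2d][lm]},
$$

$$
s\,s_{12}A^{+-}=\frac{\langle a2\rangle[a1]\langle dl\rangle\langle2|a+1|m]}{\langle a1\rangle s_{a12}}+\frac{\langle2|a+1|m]\langle l|2+d|1]}{\langle a1\rangle[2d]}+\frac{\langle2d\rangle[d1][am]\langle l|2+d|1]}{[2d]\,s_{12d}},
$$

$$
s\,s_{12}A^{-+}=\frac{[a2]^2\langle dl\rangle\langle1|a+2|m]}{[a1]\,s_{a12}}-\frac{[a2]\langle1d\rangle[am]\langle dl\rangle}{[a1]\langle2d\rangle}-\frac{\langle1d\rangle^2[am]\langle l|1+d|2]}{\langle2d\rangle s_{12d}}.
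$$

The three terms in each mixed amplitude are the three abelian diagrams, with each gluon serving as the other's reference vector.

### Quark and gluon

Put $X=\langle b|a+vK|m]=\langle ba\rangle[am](1+v\rho)$. Momentum conservation gives

$$
\begin{gathered}
t\langle bl\rangle+u\langle ba\rangle[aK]\langle Kl\rangle=X\langle lm\rangle,\\
\langle bl\rangle[lm]=-\langle ba\rangle[am](1+\rho),\qquad
\langle K|a+b|m]=-\langle Kl\rangle[lm].
\end{gathered}\tag{25}
$$

The order $(1,2)=(vK,b)$ has color weight $-1/(2N_c)$ and is regular. Direct substitution with (25) gives

$$
A^{++}=\frac{B^+\eta_{ab}}{v},\qquad
A^{+-}=\frac{X^2}{uvt\,s_{bK}\langle aK\rangle[lm]}=\frac{B^-\eta_{ab}s_{ab}(1+v\rho)^2}{uvt},
$$

$$
A^{--}=\frac{B^-\bar\eta_{ab}}{uv},\qquad
A^{-+}=\frac{[ab]^2\langle Kl\rangle^2}{vt\,s_{bK}[aK]\langle lm\rangle}=\frac{B^+\bar\eta_{ab}s_{ab}}{vt}.
$$

The order $(1,2)=(b,vK)$ has weight $C_F$. Its poles are $B^\tau/(\varepsilon v\langle nK\rangle)$ for gluon $2^+$ and $-B^\tau/(\bar\varepsilon uv[nK])$ for gluon $2^-$. First choose $n=b$ in (10). The constant terms are

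$$
A^{++}=2B^+(\eta_l-\eta_b),\qquad A^{--}=0,\qquad A^{+-}=\frac{B^+\bar\eta_{ab}s_{aK}}{t},
$$

$$
A^{-+}=\frac{[aK]}{[ab]\,s\,s_{bK}}\Big(\frac{[aK]\langle Kl\rangle X}{t}+[am]\langle bl\rangle\Big)
=\frac{B^-\eta_{ab}s_{aK}}{u}\Big[\frac{(1+v\rho)^2}{t}-\frac{v(1+\rho)^2}{s}\Big].
$$

Only the first term of $A^{+-}$ and the first two of $A^{-+}$ contribute. The last step eliminates $[aK]\langle Kl\rangle$ and then $\langle bl\rangle$ with (25).

To restore a general $n$, add $\xi|K\rangle$ to $|n\rangle$. To first order this multiplies $|d\rangle$ by $1-\varepsilon v\xi$ and $|2\rangle$ by $1+\varepsilon u\xi$, while $\langle2d\rangle$ is unchanged. The first pole is therefore multiplied by $1-\varepsilon\xi(2v+u)$, which adds $(1+v)\eta_bB^\tau/v$ to the constant term. The analogous shift of $|n]$ multiplies the second pole by $1-\bar\varepsilon u\xi$ and adds $\bar\eta_bB^\tau/v$. This proves (12).

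### Two gluons

Expanding $A^{++}$ and $A^{--}$ with (10) gives the equal-helicity entries of (13).

For opposite helicities we evaluate the three abelian diagrams at $\varepsilon=\bar\varepsilon=0$. With reference spinors $|a\rangle$ for $1^+$ and $|d]$ for $2^-$, they are the three terms of $C$ in (14). With $|a]$ for $1^-$ and $|d\rangle$ for $2^+$, all three vanish.

Changing the reference to $n$ shifts $e^+$ by $-\delta\eta\,K$, and $e^-$ by $-\delta\bar\eta\,K$. By the Ward identity, this adds $B\,\delta\eta/u$ for gluon 1 and $-B\,\delta\eta/v$ for gluon 2, with $\delta\bar\eta$ for negative helicity. In each case $B$ carries the helicity of the other gluon. These are the $1/u$ and $1/v$ terms of (13).

It remains to add the instantaneous gluon exchange. Let $I$ be the Born amplitude with $e^\mu\to n^\mu/(2K\cdot n)$. The three-gluon vertex gives $(u-v)I$, and a collinear quark current gives $-2I$. Now $I$ vanishes for $|n\rangle=|d\rangle$, $|n]=|a]$, and it changes by $-B^-\delta\eta-B^+\delta\bar\eta$ when $n$ changes. Hence $I=-B_0$. This completes (13) and gives the term $2B_0$ stated after (15).
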